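\documentclass{amsart}

\newtheorem{Lemma}{Lemma}
\newtheorem{Prop}{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\FS}{Foia\c{s}--Str\u{a}til\u{a}}

\begin{document}

\title{Independent spectrum and disjointness from Gaussian systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the \FS\ theorem does not extend to independent sets, which answers a question of Parreau. In fact, up to symmetry, an independent set carries the whole reduced spectral type of a typical automorphism, of almost every symmetric exchange of three intervals and of some mixing automorphisms. All these systems are disjoint from ergodic Gaussian systems.
\end{abstract}

\maketitle

\section*{Introduction}

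A theorem proved by Foia\c{s} and Str\u{a}til\u{a} \cite{Fo-St} in 1968 says that the covariance of an ergodic process may determine its law: if the spectral measure is continuous and carried by a Kronecker set, then the process is Gaussian. We refer to \cite{Co-Fo-Si} for a proof and to \cite{Le-Pa-Th} for its role in the joining theory of Gaussian systems. Kronecker sets are independent, and it is natural to ask whether this algebraic property is enough. Parreau \cite{Pa} extended the theorem to independent Helson sets, and to all independent compact sets when the process satisfies Carleman's moment condition. He left open whether it holds for every square integrable process whose spectral measure is continuous and concentrated on an independent set.

We answer this question in the negative, even for compact sets and for mixing processes. Say that an automorphism has \emph{independent spectrum} (IS) if its reduced maximal spectral type is continuous and concentrated on $K\cup(-K)$ for an independent Borel set $K$. Such an automorphism has many functions whose spectral measure has independent compact support, and it has no Gaussian factor (Proposition~\ref{fs}). The point is that IS systems exist. We prove that a typical automorphism is IS (Proposition~\ref{typical}), that so is almost every exchange of three intervals which reverses their order (Proposition~\ref{iet}), and that there are mixing IS automorphisms (Proposition~\ref{mixing}).

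The IS property strengthens a series of known results. For a typical automorphism the convolution powers of the reduced spectral type are mutually singular (Stepin \cite{St}), and the same holds for convolutions of the spectral types of its powers (del Junco and Lema\'nczyk \cite{Ju-Le}). Its symmetric tensor powers have simple spectrum (Ageev \cite{Ag}), and Ryzhikov \cite{Ry} gave mixing examples with this property. These statements exclude additive relations for \emph{almost every} tuple of frequencies. Here we have to exclude them for \emph{every} tuple taken from one set of full measure.

The method comes from the paper of Lema\'nczyk, Parreau and Roy \cite{Le-Pa-Ro}. They use the fact that a weak limit of characters still respects addition almost everywhere. It follows that an analytic weak limit which is not a multiple of a character makes the spectral type singular to all convolutions of two continuous measures. This in turn gives joining primeness and disjointness from infinitely divisible systems. We apply the same principle to a single relation $n_1\la_1+\dots+n_k\la_k=0$. In the limit it becomes a relation between random variables, whose laws are known but which need no longer be independent. One inequality holds for every coupling: if all the variables but one take their most likely values, then the last one is determined. For suitable weak limits this inequality is quadratic in the frequencies, and a minimal linear relation cannot satisfy it (Proposition~\ref{crit}).

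The criterion also applies in infinite measure. It yields a Poisson suspension which is spectrally isomorphic, but not isomorphic, to a Gaussian automorphism whose spectral measure is carried by a symmetrized independent set (Proposition~\ref{poisson}). In the opposite direction, we show in Section~\ref{moments} that for independent compact sets Carleman's condition can be weakened to the finiteness of all moments.

\section{Basic definitions and notation}

We write $\T=\R/\Z$ and $e(x)=e^{2\pi ix}$. The distance from $x\in\T$ to $0$ is $\|x\|$, and $\widehat\nu(n)=\int e(nx)\,d\nu(x)$. A set $K\subset\T$ is \emph{independent} if, for distinct $\la_1,\dots,\la_k\in K$ and integers $n_i$, the equality $\sum n_i\la_i=0$ implies that all the $n_i$ vanish.

Unless otherwise stated, $T$ is an automorphism of a standard non-atomic probability space $(X,\mu)$. Put $Uf=f\circ T$. The spectral measure $\si_f$ of $f\in L^2$ is defined by $\widehat\si_f(n)=\langle U^nf,f\rangle$. Fix an orthonormal basis $(f_i)_{i\ge1}$ of the space $L^2_0$ of zero mean functions, made of real functions. The symmetric probability measure
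\[
\si_T=\sum_{i\ge1}2^{-i}\si_{f_i}
\]
represents the \emph{reduced maximal spectral type}, and it depends continuously on $T$ for the weak topologies. A property is \emph{typical} if it holds on a residual set of automorphisms. We will use two classical facts \cite{Ha}: periodic automorphisms are dense, and so is the conjugacy class of any aperiodic automorphism. Recall also that ergodicity is typical.

Following \cite{Le-Pa-Ro}, $T$ has the \emph{convolution singularity} (CS) property if $\si_T\perp\rho_1*\rho_2$ for all continuous measures $\rho_1,\rho_2$ on $\T$. It is proved there, by way of joining primeness, that
\begin{equation}\label{lpr}
\parbox[c]{10.8cm}{\em a weakly mixing automorphism with the CS property is disjoint from every ergodic system generated by an infinitely divisible stationary process, in particular by a Gaussian one.}
\end{equation}

A sequence $(y_j)$ in $\T$ is \emph{$\nu$-distributed} if $\frac1J\sum_{j\le J}\delta_{y_j}\to\nu$ weakly. For a probability measure $\nu$ on $\T$, let
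\[
D(\nu)=1-\max_{y\in\T}\nu(\{y\})
\]
be the mass lying outside its heaviest atom.

\section{Weak limits and independent spectrum}

We need two lemmas. The first turns weak convergence into a statement about individual points. It is a standard subsequence argument, of the kind used by Lyons \cite{Ly} in his study of Rajchman measures.

\begin{Lemma}\label{points}
Let $\si$ be a probability measure on $\T$ and $(\nu_\la)_{\la\in\T}$ a measurable family of probability measures on $\T$. Let $(H_j)$ be integers such that, for every $n\in\Z$, the functions $\la\mapsto e(nH_j\la)$ converge weakly-$*$ in $L^\infty(\si)$ to $\la\mapsto\widehat\nu_\la(n)$. Then, after passing to a subsequence, $(H_j\la)$ is $\nu_\la$-distributed for $\si$-almost every $\la$.
\end{Lemma}

\begin{proof}
The functions $g_{n,j}(\la)=e(nH_j\la)-\widehat\nu_\la(n)$ are bounded by $2$ and tend weakly to $0$ in $L^2(\si)$ as $j\to\infty$. Choose the subsequence so that $|\langle g_{n,i},g_{n,j}\rangle|\le2^{-j}$ whenever $i<j$ and $|n|\le j$. For fixed $n$, the squared norm of $\frac1J\sum_{j\le J}g_{n,j}$ is then $O(1/J)$. So these averages tend to $0$ almost everywhere along the squares, and by boundedness along all integers $J$. Weyl's criterion concludes the proof.
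\end{proof}

\begin{Lemma}\label{atom}
Assume that $\sum_{i=1}^kn_i\la_i=0$ and that $(H_j\la_i)_j$ is $\nu_i$-distributed for each $i$. If multiplication by $n_1$ is one-to-one on the support of $\nu_1$, then
\[
D(\nu_1)\le\sum_{i=2}^kD(\nu_i).
\]
\end{Lemma}

\begin{proof}
The points $(H_j\la_1,\dots,H_j\la_k)$ lie in the closed subgroup $\{y:\sum n_iy_i=0\}$ of $\T^k$. A limit point of their empirical measures is therefore the law of a random vector $(Y_1,\dots,Y_k)$ such that $Y_i$ has law $\nu_i$ and $\sum n_iY_i=0$. Let $z_i$ maximize $\nu_i(\{z_i\})$. With probability at least $1-\sum_{i\ge2}D(\nu_i)$ we have $Y_i=z_i$ for all $i\ge2$. On this event $n_1Y_1$ is constant, hence so is $Y_1$.
\end{proof}

\begin{Prop}\label{crit}
Let $\si$ be a symmetric probability measure on $\T$ with $\si(\{0\})=0$. Assume that for every integer $t\ge1$ and every prime $m$ there are integers $H_j$ such that
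\begin{equation}\label{lin}
e(nH_j\,\cdot)\longrightarrow 1-\frac nm+\frac nm\,e(t\,\cdot)\qquad(1\le n\le m)
\end{equation}
weakly-$*$ in $L^\infty(\si)$. Then $\si$ is continuous and concentrated on $K\cup(-K)$ for an independent Borel set $K\subset(0,\frac12)$.
\end{Prop}

\begin{proof}
At an atom $\la$, the case $t=n=1$, $m=2$ gives $|1+e(\la)|=2$, that is $\la=0$. So $\si$ is continuous.

We first identify the limit laws. For $x,y\in\T$ put
\[
p_m(y)=\Bigl|\frac1m\sum_{r=0}^{m-1}e(ry)\Bigr|^2,\qquad
\nu_{m,x}=\sum_{y:\,my=x}p_m(y)\,\delta_y .
\]
For an integer $a$, the sum $\sum_{my=x}e(ay)$ equals $m\,e(lx)$ if $a=lm$, and vanishes if $m$ does not divide $a$. Let $0\le n\le m$. Among the pairs $0\le r,s<m$, there are $m-n$ with $n+r-s=0$ and $n$ with $n+r-s=m$, and no other multiple of $m$ occurs. Hence
\[
\widehat\nu_{m,x}(n)=1-\frac nm+\frac nm\,e(x)\qquad(0\le n\le m).
\]
In particular $\nu_{m,x}$ is a probability measure. Moreover $\widehat\nu_{m,x}(n+m)=e(x)\widehat\nu_{m,x}(n)$ for all $n\in\Z$. For $n=m$ the limit in (\ref{lin}) has modulus one, so the convergence holds in the norm of $L^2(\si)$. It follows that $e(nH_j\la)\to\widehat\nu_{m,t\la}(n)$ weakly-$*$ for every $n\in\Z$.

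Apply Lemma~\ref{points} to each of the countably many pairs $(t,m)$. We get sequences $(H_j^{t,m})_j$ and a Borel set $E$ of full measure such that $(H_j^{t,m}\la)_j$ is $\nu_{m,t\la}$-distributed for all $\la\in E$ and all $t,m$. Let $K=E\cap(0,\frac12)$. By symmetry and continuity, $\si(K\cup(-K))=1$.

The function $d_m(x)=D(\nu_{m,x})$ is continuous on $\T$. It vanishes only at $0$, because $p_m(y)=1$ only for $y=0$. For real $x$ close to $0$,
\begin{equation}\label{quad}
d_m(x)=1-p_m(x/m)=\frac{\pi^2}3\Bigl(1-\frac1{m^2}\Bigr)x^2+O(x^4).
\end{equation}

Suppose that $K$ is not independent. Take distinct $\la_1,\dots,\la_k\in K$ satisfying a non-trivial relation, with $k$ as small as possible. The group $\{n\in\Z^k:\sum n_i\la_i=0\}$ has rank one, since otherwise one coordinate could be eliminated. Let $(n_1,\dots,n_k)$ be a generator. By minimality all the $n_i$ are non-zero. By Kronecker's theorem, the points $(t\la_1,\dots,t\la_k)$, $t\ge1$, are dense in
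\[
C=\Bigl\{x\in\T^k:\ \sum n_ix_i=0\Bigr\}.
\]
Choose a prime $m$ which does not divide $n_1$. Multiplication by $n_1$ is one-to-one on each set $\{y:my=x\}$, so Lemma~\ref{atom} gives $d_m(t\la_1)\le\sum_{i\ge2}d_m(t\la_i)$ for all $t\ge1$. By continuity,
\begin{equation}\label{ineq}
d_m(x_1)\le\sum_{i=2}^kd_m(x_i)\qquad\text{for all }x\in C.
\end{equation}
Taking $x=(1/n_1,0,\dots,0)$, we find that $n_1=\pm1$. Now let $N=\sum_{i\ge2}n_i^2$. For every real $s$ the point $(-sn_1N,sn_2,\dots,sn_k)$ belongs to $C$. Letting $s\to0$ in (\ref{ineq}) and using (\ref{quad}), we obtain $N^2\le N$. If $N=0$, the relation reads $\la_1=0$. If $N=1$, it reads $\la_1=\pm\la_2$. Neither is possible for distinct points of $(0,\frac12)$.
\end{proof}

In terms of operators, an ergodic automorphism is IS as soon as, for every $t\ge1$ and every prime $m$, there are integers $H_j$ with
\begin{equation}\label{linop}
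U^{nH_j}\longrightarrow\Bigl(1-\frac nm\Bigr)I+\frac nm\,U^t\quad\text{weakly}\qquad(1\le n\le m).
\end{equation}

\section{IS property and Gaussian processes}

The following fact is classical, and we recall the argument.

\begin{Lemma}\label{conv}
If $K$ is an independent Borel set and $\rho_1,\rho_2$ are continuous finite positive measures, then $\rho_1*\rho_2(K)=0$.
\end{Lemma}

\begin{proof}
Otherwise, by two applications of the Cauchy--Schwarz inequality, the quadruples $(x,x',y,y')$ for which $x+y$, $x+y'$, $x'+y$ and $x'+y'$ all lie in $K$ have positive $\rho_1^{\otimes2}\otimes\rho_2^{\otimes2}$-measure. Since $(x+y)+(x'+y')=(x+y')+(x'+y)$, independence forces $x=x'$ or $y=y'$. These two conditions define null sets.
\end{proof}

\begin{Prop}\label{fs}
Let $T$ be IS. Then $T$ has the CS property and is disjoint from every ergodic system generated by an infinitely divisible stationary process. The functions $f$ such that $\si_f$ is continuous with independent compact support span a dense subspace of $L^2_0$, and for no such $f\ne0$ is the process $(f\circ T^n)$ Gaussian.
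\end{Prop}

\begin{proof}
Since $\si_T$ is continuous, $T$ is weakly mixing. Lemma~\ref{conv} applied to $K$ and $-K$ gives the CS property, and (\ref{lpr}) gives disjointness. By inner regularity, the spectral subspaces of the compact subsets of $K$ and of $-K$ span a dense subspace of $L^2_0$. If $0\ne f\in L^2_0$ generated a Gaussian process, its real or its imaginary part would generate a non-trivial ergodic Gaussian factor of $T$, contrary to disjointness.
\end{proof}

\begin{Remark}
Let $\la_1,\dots,\la_k\in K\cup(-K)$ be distinct up to sign, and let $l_i\ge1$ be integers. The sum $\sum l_i\la_i$ then determines the set of pairs $(l_i,\la_i)$. Hence, if $T$ is IS with simple spectrum and $U_0$ is the restriction of $U$ to $L^2_0$, the direct sum of all the finite tensor products $\bigotimes_{l\ge1}(U_0^l)^{\odot k_l}$ has simple spectrum. This is the sense in which IS contains the properties of typical automorphisms recalled in the introduction.
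\end{Remark}

\section{Systems with independent spectrum}

\subsection{Rank one and typical automorphisms}

Consider the sequences of contractions of $L^2$, with the product of the weak operator topologies, which is metrizable. Let $\mathcal L(T)$ be the closure of the set of sequences $(U^{nH})_{n\ge1}$, $H\in\Z$. We say that $T$ has \emph{property} (W) if
\[
\bigl(\E\,U^{s_1+\dots+s_n}\bigr)_{n\ge1}\in\mathcal L(T)
\]
for every stationary sequence $(s_i)$ of bounded integer random variables. Measures carried by periodic orbits are dense among the invariant measures of a full shift. So it is enough to check (W) when $(s_i)$ is a uniformly chosen shift of a fixed periodic sequence. The sequence of period $m$ which repeats $(0,\dots,0,t)$ gives (\ref{linop}).

Prescribing weak limits by a choice of spacers is a well-known device, see e.g.\ \cite{Ry}.

\begin{Lemma}\label{rank}
There are rank one transformations with property {\rm(W)}, both in finite and in infinite measure.
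\end{Lemma}

\begin{proof}
List the periodic integer sequences as $s^{(j)}$, $j\ge2$, so that each appears infinitely often and $c_j=\max_i|s^{(j)}_i|\le j$. At stage $j$, cut the current tower, of height $h_j$, into $r_j$ columns, where $r_j$ is $j$ times the period of $s^{(j)}$. Put $c_j-s_i^{(j)}$ spacers over the $i$-th column and stack. Since $\sum c_j/h_j<\infty$, the total measure is finite. To get an infinite measure, add enough further spacers over the last column at each stage.

Fix $n$ and a periodic sequence $s$. Consider the stages where $s^{(j)}=s$, and put $c=c_j$ and $H_j=h_j+c$. Let $x$ lie in the column $i\le r_j-n$, at a height $y$ with $nc\le y<h_j-nc$. Then $T^{nH_j}x$ lies in the column $i+n$, at the height $y+s_i+\dots+s_{i+n-1}$. If $f$ and $g$ are indicators of levels of fixed towers, this describes all the points in the support of $g$, apart from a set whose measure tends to $0$. Each level is shared equally among the columns, so
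\[
\langle U^{nH_j}f,g\rangle\longrightarrow\langle\E\,U^{s_1+\dots+s_n}f,g\rangle,
\]
the expectation being over the shifts of $s$. Such indicators span a dense subspace of $L^2$.
\end{proof}

\begin{Prop}\label{typical}
A typical automorphism has property {\rm(W)} and is IS.
\end{Prop}

\begin{proof}
Only countably many periodic sequences are involved, so (W) defines a $G_\delta$ set. This set is invariant under conjugacy and contains an aperiodic automorphism by Lemma~\ref{rank}, hence it is dense. Its ergodic elements are IS by Proposition~\ref{crit}.
\end{proof}

Propositions~\ref{fs} and~\ref{typical} answer the question of \cite{Pa}.

\subsection{Poisson suspensions}

The \FS\ theorem implies that a Gaussian--Kronecker automorphism is determined by its spectrum. This also fails for independent Borel sets.

\begin{Prop}\label{poisson}
There is a continuous symmetric measure $\si$, concentrated on $K\cup(-K)$ with $K$ independent, whose Gaussian automorphism is spectrally isomorphic but not isomorphic to a Poisson suspension.
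\end{Prop}

\begin{proof}
Take the infinite measure transformation $T$ of Lemma~\ref{rank}. Being of rank one, it is ergodic and has simple spectrum. In particular $U$ has no non-zero invariant vector. So Proposition~\ref{crit} applies to a symmetric representative $\si$ of its maximal spectral type.

The Poisson suspension of $T$ and the Gaussian automorphism of $\si$ both act on $L^2$ as $\bigoplus_{k\ge0}U^{\odot k}$ (see \cite{Co-Fo-Si}, \cite{Ro}). By Lemma~\ref{conv}, in both systems the spectral subspace of $K\cup(-K)$ is the first chaos. An isomorphism would therefore carry one first chaos onto the other. But a non-zero real element of the first Poisson chaos is a compensated Poisson integral. Its L\'evy measure is non-zero, so it is not Gaussian.
\end{proof}

\subsection{Exchanges of three intervals}

Let $T_{\alpha,\beta}$ be the map induced on $[0,\beta)$ by the rotation $x\mapsto x+\alpha$ of $\T$. The map which reverses the order of three intervals of lengths $\ell_1,\ell_2,\ell_3$, with $\ell_1+\ell_2+\ell_3=1$, is a rescaled copy of $T_{\alpha,\beta}$ with
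\[
\alpha=\frac{\ell_2+\ell_3}{1+\ell_2},\qquad\beta=\frac1{1+\ell_2}.
\]
This change of parameters preserves null sets. Weak limits of the powers of such maps go back to Katok and Stepin \cite{Ka-St}; see also Chaika and Eskin \cite{Ch-Es}. What we need here is to control $m$ multiples of the same time together.

\begin{Prop}\label{iet}
For almost every $(\alpha,\beta)\in(0,1)^2$, the automorphism $T=T_{\alpha,\beta}$ is IS.
\end{Prop}

\begin{proof}
For irrational $\alpha$ the map $T$ is ergodic, so we only have to check (\ref{linop}). Fix $t$ and $m$. The square of the Gauss map is ergodic. Hence, for almost every $\alpha$ and every integer $a>m$, infinitely many convergents $p/q<\alpha$ are followed by the partial quotient $a$. For these, $\eta=q\alpha-p$ satisfies
\[
\frac1{a+2}<q\eta<\frac1a .
\]
Let $B_q$ be the union of the arcs of radius $\eta/a$ centred at the points $r\alpha$, for integers $r$ with $tq\le r\le(t+\frac1a)q$. The centres are $\eta$-separated and become equidistributed as $q\to\infty$. So, for fixed $a$, there is $c>0$ such that $\liminf_q|B_q\cap J|\ge c|J|$ for every arc $J$. By the Lebesgue density theorem, $\limsup_qB_q$ has full measure.

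Thus, for almost every $\beta$ and every $a>m$, we can choose $q\ge a$ and $r$ as above such that $\beta'=\{r\alpha\}$ satisfies $|\beta-\beta'|\le\eta/a$. Put
\[
l=\Bigl\lfloor\frac1{mq\eta}\Bigr\rfloor,\qquad Q=lq,\qquad\theta=l\eta .
\]
Then $Q\alpha=\theta$ in $\T$, $mQ\le1/\eta$ and $0\le\frac1{mq}-\theta<\eta$.

For $1\le n\le m$, let $V_n(x)$ and $V'_n(x)$ count the integers $0\le i<nQ$ for which $x+i\alpha$ lies in $[0,\beta)$ and in $[0,\beta')$ respectively. They agree outside a set of measure at most $nQ\eta/a\le1/a$. Since $\mathbf1_{[0,\beta')}(x)=\beta'+\{x-r\alpha\}-\{x\}$, the second count telescopes:
\begin{align*}
V'_n(x)&=nQ\beta'+\sum_{i=1}^r\bigl(\{x-i\alpha\}-\{x-i\alpha+n\theta\}\bigr)\\
&=nG+\sum_{i=1}^r\mathbf1_{[i\alpha-n\theta,\,i\alpha)}(x),
\end{align*}
where $G=Q\beta'-r\theta$. The case $n=1$ shows that $G$ is an integer.

The arcs with $i>tq$ have total length at most $1/a$. For $i\le tq$, the $i$-th arc differs from $[\frac{ip}q-\frac n{mq},\frac{ip}q)$ by a set of measure at most $(2t+m)\eta$. The indicators of the latter arcs add up to $t\mathbf1_{F_n}$, where $F_n=\{x:\{qx\}\ge1-\frac nm\}$. Therefore
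\[
V_n=nG+t\mathbf1_{F_n}
\]
outside a set of measure at most $(2+t(2t+m))/a$.

When $x$ and $x+n\theta$ both lie in $[0,\beta)$, we have $T^{V_n(x)}x=x+n\theta$. Let now $a\to\infty$, so that $q\to\infty$ and $\theta\to0$. By continuity of translations, for every bounded $f$,
\[
\bigl\|U^{nG}f-(1-\mathbf1_{F_n})f-\mathbf1_{F_n}U^{-t}f\bigr\|_2\longrightarrow0 .
\]
Since $\mathbf1_{F_n}\to n/m$ weakly-$*$, we get $U^{nG}\to(1-\frac nm)I+\frac nmU^{-t}$ weakly. Taking adjoints gives (\ref{linop}) with $H=-G$.
\end{proof}

\section{IS property and mixing}

A mixing automorph never satisfies (\ref{linop}). Instead we will transport the spectrum of a typical automorphism by a pointwise limit of characters. The random choice of frequencies below is in the spirit of Rudin's construction \cite{Ru1} of an independent set carrying a measure whose Fourier transform vanishes at infinity.

For $j\ge1$ let $\Delta_j(x)=\max(0,1-(j+1)\|x\|)$. The Fourier coefficients $w_j(l)$ of $\Delta_j$ are non-negative with sum $1$, and $w_j(0)=\frac1{j+1}$.

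\begin{Lemma}\label{scalar}
Let $T$ be an ergodic automorphism with property {\rm(W)}. Given $j\ge1$ and $\beta_1,\dots,\beta_N\in\T$, put $\rho(t)=\frac1N\sum_i\Delta_j(t\beta_i)$. There is a sequence of integers $H$ along which, for every $t\in\Z$, the functions $e(tH\,\cdot)$ converge weakly-$*$ in $L^\infty(\si_T)$ to the constant $\rho(t)$.
\end{Lemma}

\begin{proof}
Divide $\T$ into $j+1$ equal arcs and give them independent uniform labels in $\{1,\dots,M\}$. Independently, choose $x\in\T$ and $i\in\{1,\dots,N\}$ uniformly, and let $u_t$ be the label of the arc containing $x+t\beta_i$. The points $x$ and $x+t\beta_i$ lie in the same arc with probability $\rho(t)$. So
\[
\E\,U^{u_t-u_0}=\rho(t)I+(1-\rho(t))A_MA_M^*,\qquad A_M=\frac1M\sum_{l=1}^MU^l .
\]
Apply (W) to $s_t=u_t-u_{t-1}$ and let $M\to\infty$. The set $\mathcal L(T)$ is closed and $A_M\to0$ strongly on $L^2_0$. This gives the result for $t\ge0$, and negative $t$ follow by conjugation.
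\end{proof}

\begin{Prop}\label{mixing}
The weak closure of the powers of a typical automorphism contains a mixing IS automorphism.
\end{Prop}

\begin{proof}
For each $j$, the automorphisms $T$ such that $\si_T\{\la:\|q\la\|<1/q\}>1-2^{-j}$ for some $q\ge j$ form an open set. It contains all periodic automorphisms, so it is dense. Let $T$ belong to all these sets, be ergodic and satisfy (W). Write $\si=\si_T$, and let $K$ be given by Proposition~\ref{crit}. By the Borel--Cantelli lemma and inner regularity, there are increasing compact sets $K_j\subset K$ with $\si(K\setminus\bigcup K_j)=0$ such that, for each $j$, infinitely many $q$ satisfy
\begin{equation}\label{dir}
\|q\la\|\le1/q\qquad\text{for all }\la\in K_j .
\end{equation}

Call a \emph{$j$-sum} any expression $\sum c_i\la_i$ where the $c_i$ are integers, $0<\sum|c_i|\le j$, and the $\la_i\in K_j$ are at mutual distances at least $1/j$. The values of the $j$-sums form a compact set $F_j$, which contains no rational point since $K$ is independent. Fix a non-decreasing sequence of integers $M_j\ge1$ with $\sum_{|l|>M_j}w_j(l)<2^{-j}$.

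Starting from $b_1=1$ and $\delta_1=\frac12$, we construct integers $b_j\ne0$, numbers $0<\delta_{j+1}\le\delta_j/2$, open sets $E_j$ with $\si(E_j)>1-2^{-j}$, and functions $\rho_j:\Z\to[0,1]$. With $\gamma_j=\delta_j/(2M_j)$, they will satisfy:
\begin{enumerate}
\item[(i)] $\|(b_{j+1}-b_j)\la\|\le\delta_j$ for $\la\in E_j$;
\item[(ii)] $\|b_{j+1}\sum c_i\la_i\|\ge3j\delta_{j+1}$ for every $j$-sum with all $\la_i\in E_j$;
\item[(iii)] $\rho_j(t)\le\frac3{j+1}$ for $1/\gamma_j\le t\le1/\gamma_{j+1}$;
\item[(iv)] $|\widehat\si(tb_{j+1})-\rho_j(t)\widehat\si(tb_j)|\le2^{-j}$ for $1\le t\le1/\gamma_{j+1}$.
\end{enumerate}

Suppose that $b_j$ and $\delta_j$ are known. Take a large $q$ satisfying (\ref{dir}), so that in particular $q\gamma_j\ge1$ and $\|b_jx\|>q^{-2}$ on $F_j$. Put
\[
\delta_{j+1}=\frac1{4jq^2},\qquad N=\lceil(\log q)^2\rceil .
\]
Choose $\beta_1,\dots,\beta_N$ independently and uniformly in $(0,\gamma_j)$, and let $\rho_j(t)=\frac1N\sum_i\Delta_j(t\beta_i)$. When $|t|\ge1/\gamma_j$, the law of $t\beta_i$ on $\T$ has density at most $2$. This has two consequences.

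First, $\E\rho_j(t)\le\frac2{j+1}$ for such $t$. By Hoeffding's inequality, (iii) fails with probability at most $8jM_{j+1}q^2\exp(-2N/(j+1)^2)$.

Second, the probability that
\[
\Bigl\|q\sum_ia_i\beta_i\Bigr\|\le\frac{j|b_j|+1}q
\]
for some $a\in\Z^N$ with $0<\sum|a_i|\le jM_j$ is at most $4(2N+1)^{jM_j}(j|b_j|+1)/q$.

Both bounds tend to $0$ as $q\to\infty$. Fix $q$ and the $\beta_i$ so that neither event occurs. By (\ref{dir}) we have $\|qb_jx\|\le j|b_j|/q$ on $F_j$. Hence
\begin{equation}\label{sep}
\Bigl\|b_jx+\sum_ia_i\beta_i\Bigr\|>q^{-2}=4j\delta_{j+1}\qquad\Bigl(x\in F_j,\ \sum|a_i|\le jM_j\Bigr),
\end{equation}
the case $a=0$ being part of the choice of $q$.

Along the sequence $H$ given by Lemma~\ref{scalar}, the image of $\si$ under $\la\mapsto H\la$ converges weakly to the measure which puts the mass $w_j(l)/N$ at $l\beta_i$ for each $l$ and $i$. This measure gives mass greater than $1-2^{-j}$ to $B=\{l\beta_i:|l|\le M_j,\ 1\le i\le N\}$. Put
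\[
b_{j+1}=b_j+H,\qquad E_j=\{\la:\operatorname{dist}(H\la,B)<\delta_{j+1}\}.
\]
For $H$ far enough in the sequence, $\si(E_j)>1-2^{-j}$ and (iv) holds. Also $b_{j+1}\ne0$, because $\rho_j(1)<1$ forces $|H|\to\infty$. Property (i) follows from $M_j\gamma_j+\delta_{j+1}\le\delta_j$. For (ii), replace each $H\la_i$ by a nearest point of $B$. The total error is at most $j\delta_{j+1}$, and (\ref{sep}) applies. The construction is complete.

The set $E=\liminf E_j$ has full measure. By (i), $b_j\la$ converges on $E$ to a limit $\varphi(\la)$, and $\|\varphi(\la)-b_{j+1}\la\|\le2\delta_{j+1}$ for all large $j$. So $U^{b_j}$ converges strongly to a unitary operator. Automorphisms form a closed subgroup of the unitary group, hence $T^{b_j}$ converges to an automorphism $S$, and $\si_S=\varphi_*\si$.

Let $K'=E\cap\bigcup K_j$. A non-trivial integer combination $\sum c_i\la_i$ of distinct points of $K'$ is a $j$-sum for all large $j$. Then (ii) gives
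\[
\Bigl\|\sum c_i\varphi(\la_i)\Bigr\|\ge3j\delta_{j+1}-2j\delta_{j+1}>0 .
\]
Thus $\varphi$ is one-to-one on $K'$, and $\varphi(K')$ is an independent Borel set. Since $\varphi(-\la)=-\varphi(\la)$ almost everywhere, $\si_S$ is concentrated on $\varphi(K')\cup(-\varphi(K'))$.

Finally, let $1/\gamma_j\le t\le1/\gamma_{j+1}$. By (iii) and (iv), $|\widehat\si(tb_{j+1})|\le\frac3{j+1}+2^{-j}$. For $i>j$, (iv) gives $|\widehat\si(tb_{i+1})|\le|\widehat\si(tb_i)|+2^{-i}$. Therefore
\[
|\widehat\si_S(t)|\le\frac3{j+1}+2^{1-j}.
\]
So $\widehat\si_S$ vanishes at infinity. It follows that $S$ is mixing and that $\si_S$ is continuous.
\end{proof}

\section{Remarks concerning moments of higher order}\label{moments}

We now show that the counterexamples with compact support must have an infinite moment. Under Carleman's condition the next result is due to Parreau \cite{Pa}.

We use the spectrum of a bounded function $M$ on $\Z^d$, normalized so that $t\mapsto e(t\cdot x)$ has spectrum $\{x\}$. For $h\in\ell^1(\Z^d)$, if $h*M=0$ then the Fourier transform of $h$ vanishes on the spectrum of $M$. If this transform vanishes on a neighbourhood of the spectrum, then $h*M=0$. Closed subgroups of $\T^d$ are sets of spectral synthesis (see \cite{Ru2}, Chapter~7).

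\begin{Prop}\label{all}
Let $T$ be ergodic and let $f\in L^p$ for all $p<\infty$. If $\si_f$ is continuous and carried by an independent compact set $K$, then $(f\circ T^n)$ is a Gaussian process.
\end{Prop}

\begin{proof}
Consider the bounded function on $\Z^{a+b}$ defined by
\[
M(t,s)=\int\prod_{i=1}^aU^{t_i}f\,\prod_{j=1}^b\overline{U^{s_j}f}\,d\mu .
\]
Filtering one variable at a time shows that its spectrum lies in $K^a\times(-K)^b$. Since $M$ is invariant under a simultaneous shift of all the variables, every point $(\la,-\la')$ of the spectrum satisfies $\sum\la_i=\sum\la'_j$. By independence, $\la'$ is then a rearrangement of $\la$. So $M=0$ if $a\ne b$.

Let $a=b\ge1$, and let $\tau_j$ add $1$ to both $t_1$ and $s_j$. The spectrum lies in the union of the subgroups $\{\la_1=\la'_j\}$. By synthesis, $I-\tau_j^{n_j}$ is a limit in $\ell^1$ of convolution operators whose transforms vanish near the $j$-th subgroup. Hence $\prod_j(I-\tau_j^{n_j})M=0$ for all integers $n_1,\dots,n_a$, that is,
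\[
M=\sum_{\emptyset\ne A\subset\{1,\dots,a\}}(-1)^{|A|+1}\Bigl(\prod_{j\in A}\tau_j^{n_j}\Bigr)M .
\]
Take Ces\`aro limits successively in $n_1,\dots,n_a$. In the term indexed by $A$, let $j=\min A$. By the ergodic theorem, the limit in $n_j$ is
\[
\widehat\si_f\Bigl(t_1-s_j+\sum_{l\in A\setminus\{j\}}n_l\Bigr)
\]
times the integral of the remaining $2a-2$ factors, which is bounded. If $|A|\ge2$, the limit in the next variable of $A$ is zero by Wiener's lemma. We are left with
\[
M(t,s)=\sum_{j=1}^a\widehat\si_f(t_1-s_j)\int\prod_{i\ne1}U^{t_i}f\,\prod_{l\ne j}\overline{U^{s_l}f}\,d\mu .
\]
This is Wick's recursion. So the process has the moments of a centred complex Gaussian process, and Gaussian laws are determined by their moments.
\end{proof}

\begin{Remark}
Compactness cannot be dropped, even for bounded functions. Let $T$ be ergodic and satisfy (\ref{linop}). Let $\sum c_ne(n\la)$ be a smooth function which is positive on $(0,\frac12)$ and zero elsewhere. If $0<\mu(A)<1$, then $f=\sum c_nU^n\mathbf1_A$ is bounded and non-zero, hence not Gaussian. Yet $\si_f$ is continuous and concentrated on the independent set $K$ of Proposition~\ref{crit}.

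We do not know whether Proposition~\ref{all} holds when $f$ is only assumed to lie in $L^p$ for one fixed $p\in(2,\infty)$.
\end{Remark}

\end{document}
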